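\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\NS}{{\rm NS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{The Fano surface with $30$ elliptic curves, without periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\subsection*{Introduction.}

The lines on a smooth complex cubic threefold $F$ form a surface $S$, called its Fano surface, whose general theory is due mainly to Fano and to Clemens and Griffiths \cite{CG}. For $s\in S$, let $L_s$ be the corresponding line and let $C_s$ be the divisor of lines meeting $L_s$. As in \cite{R2}, the N\'eron--Severi group $\NS(S)$ is taken modulo torsion. We give a short proof of the following theorem of Roulleau \cite[Theorem 2]{R2}, where $\mu_3$ is the group of cube roots of unity.

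\begin{thm}\label{main}
Let $S$ be the Fano surface of the Fermat cubic $x_1^3+\dots+x_5^3=0$.

1) There are exactly $30$ smooth curves of genus $1$ on $S$, and no other Fano surface has that many. They can be labelled $E_{ij}^{\beta}$, with $1\le i<j\le5$ and $\beta\in\mu_3$, so that
\[
E_{ij}^{\beta}E_{st}^{\gamma}=\begin{cases}
1&\text{if }\{i,j\}\cap\{s,t\}=\emptyset,\\
-3&\text{if }E_{ij}^{\beta}=E_{st}^{\gamma},\\
0&\text{otherwise.}\end{cases}
\]

2) The lattice $\NS(S)$ has rank $25=\dim H^1(S,\Omega_S)$ and discriminant $3^{18}$. It is generated by the $30$ curves and $C_s$, and the $30$ curves alone generate a sublattice of index $3$.
\end{thm}

Roulleau obtains 1) from his classification \cite{R1} of the configurations of elliptic curves, which goes through the Shephard--Todd list of reflection groups. For 2), he finds the period lattice of the Albanese variety $A$ by eliminating five of six candidates. He then computes a basis of $\NS(A)$, passes to $\NS(S)$ by a theorem of Collino on the topology of $S$, and evaluates determinants of size $25$.

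We use none of these steps. For uniqueness, a count of intersection points shows that the variables separate in the equation of the cubic. For 2), we write divisor classes as Hermitian $5\times5$ matrices, and the discriminant and the index can then be read off. To see that there are no further classes, we intersect a class with its images under the obvious automorphisms. The only other ingredient is that one explicit curve is not divisible by $3$.

Section 1 is preparatory. Lemmas \ref{cones} and \ref{meet} are essentially known (see \cite{CG,R1}, and \cite{CCS,BB} for the use of polar quadrics); we prove them here. The determinant in Lemma \ref{three} is computed as in Beauville \cite{B}. Our matrices are suggested by the usual description of line bundles on $A$ by Hermitian forms, and by Roulleau's formula in \cite{R2} for the intersection of two fibres. The explicit curve is one of his singular fibres.

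\section{Preliminaries on Fano surfaces.}

\subsection{Classical results.}

Let $V=\C^5$, let $F=\{f=0\}\subset\mathbb{P}(V)$ be any smooth cubic, and let $\vartheta:S\to A$ be an Albanese map of its Fano surface. We write $C$ for the class of $C_s$. The following general facts are taken from \cite{CG}.

\begin{itemize}
\item[(a)] (Theorem 7.8 and \S\S9--10.) The surface $S$ is smooth and connected, with $h^{1,1}(S)=25$. Its canonical class $K$ is the Pl\"ucker hyperplane class. Numerically $K=3C$, and $C^2=5$.
\item[(b)] (Tangent Bundle Theorem 12.37.) The tangent space of $A$ can be identified with $V$ so that $d\vartheta$ maps each $T_sS$ isomorphically onto the plane underlying $L_s$.
\item[(c)] (Proposition 10.21.) The lines of the second type form the support of an effective divisor $R$ numerically equivalent to $2K$.
\item[(d)] (Proposition 13.1.) There is a principal polarization $\Theta$ of $A$ such that $\vartheta_*[S]$ has class $\Theta^3/3!$.
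\end{itemize}

Denote by $\partial_u$ the derivative along $u\in V$. In (c), the line of $F$ spanned by $u,w$ is of the second type if the linear forms $\partial_u^2f$, $\partial_u\partial_wf$, $\partial_w^2f$ are dependent, that is, if the Gauss map of $F$ sends it onto a line.

By the Lefschetz theorem, every surface in $F$ has degree divisible by $3$. So $F$ contains no plane, and its hyperplane sections are reduced and irreducible.

We write $u\perp w$ when the linear form $\partial_u\partial_wf$ is zero. This condition is symmetric, and linear in each vector. Smoothness of $F$ and Taylor's formula give, respectively,
\begin{equation}\label{perp}
u\perp u\ \Rightarrow\ u=0,\qquad\qquad u\perp w\ \Rightarrow\ f(u+w)=f(u)+f(w).
\end{equation}

\subsection{Elliptic curves and cones.}

By an elliptic curve we mean a smooth curve of genus $1$. We use the same letter for a nonzero vector and for its point in $\mathbb{P}(V)$.

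The tangent hyperplane at $v\in F$ has equation $\ell_v=\partial_v^2f$. We call $v$ a \emph{vertex} (or Eckardt point) if this hyperplane cuts $F$ in a cone with vertex $v$. Equivalently,
\[
\partial_vf=\ell_vm_v
\]
for a linear form $m_v$. Applying $\partial_v$ gives $m_v(v)=1$, since $\ell_v(v)=0$. If the line $vw$ lies in $F$, then $\ell_v(w)=0$, and hence
\begin{equation}\label{polar}
\partial_v\partial_wf=m_v(w)\,\ell_v.
\end{equation}

\begin{lem}\label{cones}
The lines of $F$ through a vertex $v$ form an elliptic curve $E_v\subset S$, and every elliptic curve on $S$ arises from a unique vertex. The curve $\vartheta(E_v)$ is a translate of an elliptic subgroup of $A$ with tangent space $\C v$. Moreover $CE_v=1$, $E_v^2=-3$, and $E_v$ is a component of $R$.
\end{lem}

\begin{proof}
Take coordinates with $v=(1,0,0,0,0)$, $x_1=m_v$ and $x_2=\ell_v$. Then $f=\frac12x_1^2x_2+G(x_2,\dots,x_5)$, and the lines through $v$ are parametrized by the plane cubic $G(0,x_3,x_4,x_5)=0$. A singular point $y$ of this cubic would give a singular point $(a,0,y)$ of $F$, where $a^2=-2\frac{\partial G}{\partial x_2}(0,y)$. So $E_v$ is a smooth plane cubic in the Pl\"ucker embedding. Thus $KE_v=3$, $CE_v=1$, and $E_v^2=-3$ by adjunction. By \eqref{polar}, its lines are of the second type.

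Conversely, let $E\subset S$ be an elliptic curve. Up to translation $\vartheta|_E$ is a homomorphism, so its tangent direction is a constant line $\C v$. By (b), all the lines $L_s$ with $s\in E$ pass through $v$; this property determines $v$. These lines sweep out a cone inside the tangent hyperplane section at $v$. That section is reduced and irreducible, so it equals the cone. Hence $v$ is a vertex and $E=E_v$.
\end{proof}

Two distinct vertices are called \emph{adjacent} if the line joining them lies in $F$.

\begin{lem}\label{meet}
Two distinct vertices $v,w$ are adjacent if and only if $v\perp w$. In that case $E_vE_w=1$, and otherwise $E_vE_w=0$. No three vertices are pairwise adjacent, and no four are collinear.
\end{lem}

\begin{proof}
If $v\perp w$, the line $vw$ lies in $F$ by \eqref{perp}. If that line lies in $F$, then \eqref{polar} shows that $\partial_v\partial_wf$ is a multiple of both $\ell_v$ and $\ell_w$. These forms are independent, because a cone over a smooth cubic has only one vertex. Hence $v\perp w$.

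The only possible common point of $E_v$ and $E_w$ is the line $vw$. Their tangent directions there are $v$ and $w$, so they meet transversally.

If $u,v,w$ were pairwise adjacent, $f$ would vanish on their span by \eqref{perp}. As $F$ contains no plane, $u$ would be a combination of $v$ and $w$. This gives $u\perp u$, which is impossible. Finally, a line through four vertices would lie in $F$ and make them pairwise adjacent.
\end{proof}

\subsection{Curves that are not divisible by $3$.}

\begin{lem}\label{three}
Let $\Phi$ be a sum of distinct elliptic curves on $S$ whose vertices span a hyperplane of $V$. If $\Phi$ is connected and $\Phi^2=0$, then $\Phi\notin3\NS(S)$.
\end{lem}

\begin{proof}
By Lemma \ref{cones}, the components of $\vartheta(\Phi)$, translated to $0$, generate an abelian subvariety $A'$ of dimension $4$. The induced morphism from $S$ onto the elliptic curve $A/A'$ contracts $\Phi$. By Zariski's lemma \cite[III.8.2]{BHPV}, a divisor of square $0$ supported in a fibre of a connected fibration is a rational multiple of that fibre. Since $\Phi$ is reduced, a fibre of the Stein factorization is therefore an integer multiple of $\Phi$. Thus $\vartheta^*[A']\in\Z\Phi$.

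As $A'$ is connected, $H^1(A/A',\Z)$ is a direct summand of $H^1(A,\Z)$. Hence $[A']$ is a primitive element of $H^2(A,\Z)=\bigwedge^2H^1(A,\Z)$. On this group consider the form
\[
(\xi,\eta)\mapsto\vartheta^*\xi\cdot\vartheta^*\eta=\int_A\xi\wedge\eta\wedge\Theta^3/3!,
\]
where the equality is (d). Choose a basis $a_1,b_1,\dots,a_5,b_5$ of $H^1(A,\Z)$ with $\Theta=\sum a_i\wedge b_i$. The five classes $a_i\wedge b_i$ have Gram matrix $(1-\delta_{ij})$, of determinant $4$. The other $40$ basis monomials are orthogonal to them and fall into $20$ orthogonal blocks $\pm\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. So the form is nondegenerate modulo $3$, and there is an $\eta$ such that $\vartheta^*[A']\cdot\vartheta^*\eta$ is prime to $3$. Then $\Phi\cdot\vartheta^*\eta$ is prime to $3$ as well.
\end{proof}

\section{Fano surfaces with $30$ elliptic curves.}

\begin{prop}\label{unique}
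If $S$ contains at least $30$ elliptic curves, then $F$ is projectively equivalent to the Fermat cubic.
\end{prop}

\begin{proof}
Each elliptic curve is a component of $R$ of degree $3$, and $R$ has degree $2K^2=90$. So there are exactly $30$ of them, and their sum is $R$. From $RE_v=6$ and $E_v^2=-3$, we see that each vertex is adjacent to exactly $9$ others.

Fix a vertex $v$. Each of its $9$ neighbours has $8$ further neighbours. By Lemma \ref{meet}, these are among the $20$ vertices that are neither equal nor adjacent to $v$. Since $9\cdot8>3\cdot20$, some vertex $v'\neq v$ has at least four neighbours in common with $v$.

Let $U\subset V$ be the span of $v,v'$, and let $W$ be the span of their common neighbours. Lemma \ref{meet} gives $U\perp W$ and $\dim W\ge3$. By \eqref{perp},
\[
V=U\oplus W,\qquad f=f|_U+f|_W.
\]
A multiple root of the binary cubic $f|_U$ would be a singular point of $F$. Hence $f|_U=x^3+y^3$ in suitable coordinates. In particular, $v$ is a combination of two vectors $e$ for which $\partial_ef$ is the square of a linear form.

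This holds for every vertex, and the vertices span $U\oplus W=V$. So $V$ has a basis $e_1,\dots,e_5$ with $\partial_{e_i}f=y_i^2$ for linear forms $y_i$. The map $e\mapsto\partial_ef$ is injective by \eqref{perp}, so $y_i$ and $y_j$ are independent for $i\ne j$. But $\partial_{e_i}\partial_{e_j}f$ is a multiple of both, and therefore vanishes. In this basis $f=\sum c_ix_i^3$, and the $c_i$ are nonzero because $F$ is smooth.
\end{proof}

\section{The Fano surface of the Fermat cubic.}

From now on $f=x_1^3+\dots+x_5^3$, the standard basis of $V$ is $e_1,\dots,e_5$, and $\alpha$ is a primitive cube root of unity.

\subsection{The configuration of elliptic curves.}

The quadric $\partial_vf=3\sum v_ix_i^2$ is a product of linear forms only if $v$ has at most two nonzero coordinates. The points of $F$ with this property are the $30$ points
\[
v=e_i-\beta e_j,\qquad i<j,\ \beta\in\mu_3.
\]
Each is a vertex, since $\ell_v=6(x_i+\beta^2x_j)$ divides $\partial_vf=3(x_i^2-\beta x_j^2)$. We put $E_{ij}^\beta=E_v$.

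As $\partial_v\partial_wf=6\sum v_iw_ix_i$, we have $v\perp w$ exactly when $v$ and $w$ have disjoint supports. Part 1) of Theorem \ref{main} now follows from Lemmas \ref{cones} and \ref{meet} and Proposition \ref{unique}.

\subsection{A lattice of Hermitian matrices.}

Let $\mathcal H$ be the real vector space of Hermitian $5\times5$ matrices. It has dimension $25$, and we give it the symmetric form
\[
\langle H,H'\rangle=\tr(H)\tr(H')-\tr(HH').
\]
Let $I$ be the identity matrix and let $^*$ denote the conjugate transpose. We put $D_i=e_ie_i^*$, and $P_{ij}^\beta=vv^*$ for the column vector $v=e_i-\beta e_j$. Then
\begin{equation}\label{sum}
\sum_{\beta\in\mu_3}P_{ij}^\beta=3(D_i+D_j).
\end{equation}

Let $M_0\subset\mathcal H$ be the lattice of matrices with entries in $\Z[\alpha]$, and let $M=M_0+\Z\frac I2$. Reduction modulo $\alpha-1$ is a ring homomorphism $\Z[\alpha,\frac12]\to\mathbb F_3$, invariant under complex conjugation. Reducing the five row sums of a matrix defines a homomorphism
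\[
r=(r_1,\dots,r_5):M\to\mathbb F_3^5.
\]
It is onto, since the $r(D_i)$ form the standard basis. We set
\[
N=\{H\in M\ :\ r_1(H)=\dots=r_5(H)\}.
\]

\begin{lem}\label{lattice}
The lattice $N$ has rank $25$ and discriminant $3^{18}$. It is generated by $\frac I2$ and the $30$ matrices $\frac I2-P_{ij}^\beta$. These $30$ matrices generate a sublattice of index $3$.
\end{lem}

\begin{proof}
The lattice $M_0$ is the orthogonal sum of its diagonal part and of ten copies of $\Z[\alpha]$, one for each entry above the diagonal. The diagonal part has Gram matrix $(1-\delta_{ij})$, of determinant $4$. Each copy of $\Z[\alpha]$ carries the quadratic form $-2|z|^2$, of determinant $3$. As $[M:M_0]=2$ and $[M:N]=3^4$, the discriminant of $N$ is $4\cdot3^{10}\cdot2^{-2}\cdot3^8=3^{18}$.

Let $N'$ be generated by $\frac I2$ and the $P_{ij}^\beta$. Since $r(P_{ij}^\beta)=0$, we have $N'\subset N$. By \eqref{sum}, $N'$ contains $3D_1=3I-3(D_2+D_3)-3(D_4+D_5)$, and likewise every $3D_i$. Let $H\in N$. As $\mu_3$ generates the additive group $\Z[\alpha]$, we can make $H$ diagonal by subtracting multiples of the $P_{ij}^\beta$. We can then make its first entry $0$ by subtracting a multiple of $\frac I2$. The resulting matrix is in $N$, so its entries are integers divisible by $3$. Hence $N'=N$.

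The quotient of $N$ by the span of the $30$ matrices is thus generated by $\frac I2$. The $15$ matrices with indices $12,23,34,45,15$ have sum $\frac{15}2I-6I=3\cdot\frac I2$, so the order of this quotient divides $3$. It is not $1$, because the homomorphism $H\mapsto\tr(H)-r_1(H)\in\mathbb F_3$ vanishes on the $30$ matrices and takes the value $2$ on $\frac I2$.
\end{proof}

\subsection{The N\'eron--Severi group.}

If $v,w$ are among the vectors $e_i-\beta e_j$, then
\begin{equation}\label{eval}
\langle H,\tfrac I2-vv^*\rangle=v^*Hv\qquad\text{for all }H\in\mathcal H,
\end{equation}
and we find
\[
\langle\tfrac I2,\tfrac I2\rangle=5,\qquad
\langle\tfrac I2,\tfrac I2-vv^*\rangle=1,\qquad
\langle\tfrac I2-ww^*,\tfrac I2-vv^*\rangle=1-|v^*w|^2.
\]
Here $|v^*w|^2$ is $4$ if $v=w$, is $0$ if the supports are disjoint, and is $1$ otherwise. So these numbers are $C^2$, $CE_v$ and $E_wE_v$.

By Lemma \ref{lattice}, the Gram matrix of $C$ and the $E_v$ therefore has rank $25$. Since $h^{1,1}(S)=25$, these classes span $\NS(S)\otimes\R$, and there is an isometry
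\[
\NS(S)\otimes\R\simeq\mathcal H,\qquad C\mapsto\tfrac I2,\quad E_v\mapsto\tfrac I2-vv^*.
\]
We use it as an identification, so that $N\subset\NS(S)$.

A permutation matrix $g$, or a diagonal matrix $g$ with entries in $\mu_3$, preserves $F$ and sends $E_v$ to $E_{gv}$. As the $E_v$ span $\mathcal H$, it acts by $H\mapsto gHg^*$. Hence $\NS(S)$ is stable under these maps.

In view of Lemma \ref{lattice}, part 2) of Theorem \ref{main} amounts to the following statement.

\begin{prop}
We have $\NS(S)=N$.
\end{prop}

\begin{proof}
\emph{Step 1: $\NS(S)\cap M=N$.} By \eqref{sum}, the curve
\[
\Phi=\sum_{\beta\in\mu_3}(E_{23}^\beta+E_{45}^\beta)
\]
has class $3D_1$. It is connected, it has square $0$, and its vertices span the hyperplane $x_1=0$. So $D_1\notin\NS(S)$ by Lemma \ref{three}.

The subspace $r(\NS(S)\cap M)$ of $\mathbb F_3^5$ contains $(1,\dots,1)$ and is stable under permutations. Suppose it contains a vector with two different coordinates. Exchanging these coordinates and subtracting, we see that it contains all permutations of $(1,-1,0,0,0)$. Together with $(1,\dots,1)$ these span $\mathbb F_3^5$, because $5\neq0$ in $\mathbb F_3$. As $\ker r\subset N\subset\NS(S)$, this gives $M\subset\NS(S)$, which contradicts $D_1\notin\NS(S)$.

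\emph{Step 2: $\NS(S)\subset M$.} Let $H=(h_{ij})\in\NS(S)$. For $i\ne j$ put $u_{ij}=(\alpha-1)h_{ij}$, so that
\begin{equation}\label{skew}
u_{ji}=-\alpha\,\overline{u_{ij}}.
\end{equation}
Let $g_i$ multiply the $i$-th coordinate by $\alpha$, and put
\[
H_i=g_iHg_i^*-H\in\NS(S).
\]
For each $j\neq i$, this matrix has the entry $u_{ij}$ at $(i,j)$ and $\overline{u_{ij}}$ at $(j,i)$. Its other entries are zero. By \eqref{eval} and \eqref{skew}, the intersection numbers
\[
\langle H_i,E_{e_i-\beta e_j}\rangle=-2\operatorname{Re}(\beta u_{ij}),\qquad
\langle H_i,H_j\rangle=-2\operatorname{Re}(u_{ij}u_{ji})=-|u_{ij}|^2
\]
are integers. The first, for $\beta=1$ and $\beta=\alpha$, shows that $u_{ij}$ lies in $\mathbb Q(\alpha)$ and has integer trace. The second shows that it has integer norm. Thus $u_{ij}\in\Z[\alpha]$.

It follows that $H_i\in\NS(S)\cap M=N$. For $j\ne i$, the $j$-th row sum of $H_i$ is $\overline{u_{ij}}$. So the reduction of $u_{ij}$ modulo $\alpha-1$ is an element $c_i\in\mathbb F_3$ that does not depend on $j$. By \eqref{skew}, $c_j=-c_i$ whenever $i\neq j$. Three distinct indices give $c_i=-c_j=c_k=-c_i$, so every $c_i$ is zero. This means that $h_{ij}\in\Z[\alpha]$ for $i\ne j$.

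Finally, $\langle H,E_{ij}^1\rangle=h_{ii}+h_{jj}-2\operatorname{Re}h_{ij}$ is an integer, so $h_{ii}+h_{jj}\in\Z$ for all $i\neq j$. Using three indices again, we get $2h_{ii}\in\Z$, and the $h_{ii}$ are all congruent modulo $\Z$. Hence $H\in M$.

The two steps give $\NS(S)=N$, and Theorem \ref{main} is proved.
\end{proof}

\end{document}
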